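\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uQ}{\underline{\QQ}}
\newcommand{\uZ}{\underline{\ZZ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BC}{\mathscr{BC}}
\newcommand{\zc}{\mathrm{zc}}
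\newcommand{\cHom}{\mathscr{H}\kern-1pt om}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\uRG}{\mathrm{R}\underline{\Gamma}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\invp}{[\tfrac1p]}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\setlist[enumerate]{leftmargin=*,label={\upshape(\roman*)}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
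\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{setup}[equation]{Setup}

\title[Duality for Zariski-constructible $\mathbf{Q}_p$-sheaves]{Relative Poincar\'e duality for Zariski-constructible $\mathbf{Q}_p$-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Nizio\l{}, Reinecke and Zavyalov proved finiteness and duality for $\QQ_p$-local systems on a proper $p$-adic rigid-analytic space. We extend their theorem to all proper morphisms and to Zariski-constructible $\QQ_p$-complexes, which need not have a global lattice. The derived pushforward is a relative Banach--Colmez space along a Zariski stratification of the base, its amplitude is at most twice the relative dimension, and it commutes with Verdier duality. The last statement is false for the internal Hom of the $v$-site, and we identify the correct dual. As a consequence, we obtain a category of constructible Banach--Colmez complexes with biduality and a K\"unneth formula. The duality comes from a formal theorem that applies to every complex of $v$-sheaves satisfying the primitive comparison theorem.
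\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix a nonarchimedean field $K$ over $\QQ_p$ and a completed algebraic closure $C$ of $K$. With $p$-torsion coefficients, the cohomology of proper morphisms of rigid-analytic spaces over $K$ is well understood. Scholze \cite{Sch13} proved finiteness, and Bhatt--Hansen \cite{BH} showed that proper pushforward preserves Zariski-constructibility. After Zavyalov \cite{Zav21} and Mann \cite{Man} had proved Poincar\'e duality in the smooth case, Li--Reinecke--Zavyalov \cite{LRZ} showed that proper pushforward commutes with Verdier duality. These results pass to $\ZZ_p$-coefficients by taking limits.

Less is known for $\QQ_p$-sheaves without a lattice, whose cohomology was first studied in \cite{KL}. Their cohomology groups can be infinite-dimensional, and finiteness has to be expressed through the Banach--Colmez spaces of \cite{Col,LB}. For a diamond $W$ over $K$, let $\cD_{\BC}(W)\subset\cD(W_v;\uQ_p)$ be the category of \emph{relative Banach--Colmez spaces}. It consists of the complexes that $v$-locally lie in the thick subcategory generated by $\uQ_p$ and $\cO$.

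The main theorem of Li--Nizio\l{}--Reinecke--Zavyalov \cite[Th.~1.1.2]{LNRZ} concerns a proper space $f\colon X\to Y=\Spa(C,\cO_C)$ of dimension $d$ and a perfect $\uQ_p$-complex $M$ in degrees $[r,r']$. It says that the derived $v$-pushforward $f_*M$ lies in $\cD_{\BC}(Y)$, that it sits in degrees $[r,r'+2d]$, and that the trace $\Tr_f\colon f_*\omega_X\to\omega_Y$ between the $\QQ_p$-dualizing complexes induces an isomorphism
\begin{equation}\label{eq:PD}
\PD_f(M)\colon f_*\cHom(M,\omega_X)\longrightarrow\cHom(f_*M,\omega_Y).
\end{equation}
There is also a version for smooth proper morphisms \cite[Th.~1.3.1]{LNRZ}, whose finiteness and duality parts are due to Ansch\"utz--Le Bras--Mann \cite{ALBM}. So the morphism is always either smooth or a map to a point, and constructible coefficients are not covered. The aim of this paper is to remove both restrictions.

Following \cite[Def.~3.32]{BH}, let $\cD_\zc(X;\ZZ_p)\subset\cD(X_v;\uZ_p)$ consist of the derived $p$-complete complexes whose reduction modulo $p$ is a locally bounded Zariski-constructible \'etale complex.

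\begin{definition}\label{def:zc}
A complex $\cF\in\cD(X_v;\uQ_p)$ is \emph{Zariski-constructible} if, \'etale locally on $X$, it has the form $\cF_0\invp$ with $\cF_0\in\cD_\zc(X;\ZZ_p)$. We call such an $\cF_0$ a \emph{lattice}, and we write $\cD_\zc(X;\QQ_p)$ for the category of these complexes.
\end{definition}

Perfect complexes are Zariski-constructible by \cite[\S3.5]{LNRZ}. So is the tensor product of any $\uQ_p$-local system with the $p$-adic extension by zero of a $\uZ_p$-local system on a Zariski-open subspace, whatever its monodromy at the boundary.

Over a base of positive dimension, the duality statement cannot be carried over word for word.

\begin{example}\label{ex:false}
Let $f$ be the inclusion of the origin into the unit disk $Y$. On the $v$-site, internal Homs commute with all pullbacks. The restriction of $\PD_f(\uQ_p)$ to the origin is therefore a map $\uQ_p\to\uQ_p(1)[2]$, which is not an isomorphism.
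\end{example}

The remedy is to test the internal Hom only against complexes that satisfy the conclusion of Scholze's primitive comparison theorem. Call a map of diamonds \emph{rigid-proper} if it is a base change of a proper morphism of rigid-analytic spaces.

\begin{definition}\label{def:primitive}
Let $W$ denote a locally spatial diamond over $K$, and let $X$ be a rigid-analytic space.
\begin{enumerate}
\item A locally bounded below complex $M\in\cD(W_v;\uZ_p)$ is \emph{primitive} if, for every $W'\to W$ and every rigid-proper $g\colon W''\to W'$, the natural map $M|_{W'}\otimes g_*\uZ_p\to g_*(M|_{W''})$ is an isomorphism.
\item A complex $H$ on $X_v$ is \emph{negligible} if $\RHom(N,H|_{V\times W})=0$ for every \'etale $V\to X$, every $W$, and every primitive $N$ on $V\times W$.
\item A \emph{Verdier dual} of $M\in\cD(X_v;\uQ_p)$ is a primitive complex $\DD_XM$ together with a map $\DD_XM\to\cHom(M,\omega_X)$ whose cone is negligible.
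\end{enumerate}
\end{definition}

Thus $\DD_XM$ represents the functor $N\mapsto\RHom(N\otimes M,\omega_X)$ on primitive complexes, and it is unique if it exists. Its cohomology on $V\times W$ is $\RHom_{V\times W}(M,\omega_X)$. Over a point, negligible complexes vanish, so the Verdier dual is $\cHom(-,\uQ_p)$ as in \cite{LNRZ}.

\begin{theorem}[Relative geometric duality; Theorems \ref{thm:duality}, \ref{thm:dual-zc}, \ref{thm:finiteness} and \ref{thm:amplitude}]\label{thm:main}
Let $f\colon X\to Y$ be a proper morphism of rigid-analytic spaces over $K$ of relative dimension at most $d$, and let $\cF\in\cD_\zc(X;\QQ_p)\cap\cD^{[r,r']}(X_v;\uQ_p)$.
\begin{enumerate}
\item If $Y$ is quasi-compact, there are Zariski-closed subspaces $Y=Y_0\supset Y_1\supset\dots\supset Y_m=\varnothing$ such that $f_*\cF$ restricts to an object of $\cD_{\BC}(Y_k\smallsetminus Y_{k+1})$ for every $k$.
\item The complex $f_*\cF$ lies in $\cD^{[r,r'+2d]}(Y_v;\uQ_p)$.
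\item Both $\cF$ and $f_*\cF$ have Verdier duals, and $\DD_X\cF$ is Zariski-constructible. The map $\PD_f(\cF)$ has negligible cone and induces an isomorphism
\[
f_*\DD_X\cF\xrightarrow{\ \sim\ }\DD_Yf_*\cF .
\]
\end{enumerate}
\end{theorem}

For $Y=\Spa(C,\cO_C)$ and perfect $\cF$, this is \cite[Th.~1.1.2]{LNRZ}. To our knowledge, it is new already for Zariski-constructible $\cF$ over a point, and for local systems in a family with singular fibers.

\begin{remark}
The bound in (ii) is attained by $\PP^d$. It does not follow from its analog over each stratum, because a nonzero $v$-sheaf can vanish on all strata. Also, the condition in Definition~\ref{def:zc} cannot be weakened to perfectness along a stratification. For $j\colon\bA^{1,\mathrm{an}}_C\to\PP^{1,\mathrm{an}}_C$, the $v$-pushforward $j_*\uQ_p$ is $\uQ_p$ on the affine line and $0$ at infinity. Its first cohomology is $(\cO(\bA_C^{1,\mathrm{an}})/C)(-1)$ by \cite{CN,LB}, which is too large to be a Banach--Colmez space.
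\end{remark}

\subsection{Constructible Banach--Colmez complexes}

Proper pushforward does not preserve $\cD_\zc(-;\QQ_p)$, even over a point. The results above hold for more general coefficients, and this yields a category that is preserved. For quasi-compact $X$, let $\cD_c(X)\subset\cD(X_v;\uQ_p)$ be the thick subcategory generated by the complexes
\[
g_*(\cF\otimes\cV),\qquad g\colon X'\to X\text{ proper},\quad\cF\in\cD_\zc(X';\QQ_p),\quad\cV\in\cD_{\BC}(X').
\]

\begin{theorem}[Operations on $\cD_c$; Section \ref{sec:constructible}]\label{thm:six}
Let $f\colon X\to Y$ be a morphism of quasi-compact rigid-analytic spaces over $K$.
\begin{enumerate}
\item The categories $\cD_c$ are stable under $f^*$, and under $f_*$ if $f$ is proper.
\item Every object of $\cD_c(X)$ is a relative Banach--Colmez space along a finite Zariski stratification. In particular, $\cD_c=\cD_{\BC}$ over a point.
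\item Every $M\in\cD_c(X)$ has a Verdier dual in $\cD_c(X)$, and $M\simeq\DD_X\DD_XM$. If $f$ is proper, then $f_*\DD_X\simeq\DD_Yf_*$, and $f^!=\DD_Xf^*\DD_Y$ is right adjoint to $f_*$.
\item For $M,M'\in\cD_c(X)$, there is a universal map $M\otimes M'\to M\hot M'$ to an object of $\cD_c(X)$. The functor $-\hot M$ has the right adjoint $\DD_X(M\hot\DD_X(-))$. The product $\hot$ commutes with $f^*$ and satisfies the projection formula and the K\"unneth formula for proper morphisms.
\end{enumerate}
\end{theorem}

For the ordinary tensor product of $v$-sheaves, the K\"unneth formula fails \cite[Ex.~1.2.4]{LNRZ}. We do not claim the bound of Theorem~\ref{thm:main}(ii) for general objects of $\cD_c(X)$, and we do not treat non-proper pushforwards.

\subsection{Idea of the proof and further results}

In \cite{LNRZ}, finiteness, duality and the cohomological bound are all deduced from duality on the Fargues--Fontaine curve. Here they have three separate proofs.

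\subsubsection{Duality}
The duality theorem needs no finiteness assumption on the coefficients.

\begin{theorem}[Duality for primitive complexes; Theorem \ref{thm:duality}]\label{thm:intro-primitive}
Let $f\colon X\to Y$ be a proper morphism of rigid-analytic spaces over $K$ and let $M$ be a primitive complex on $X$. Then $\PD_f(M)$ has negligible cone. In particular, $\RHom(M,\omega_X)\simeq\RHom(f_*M,\omega_Y)$, and $\PD_f(M)$ is an isomorphism if $Y$ is a point.
\end{theorem}

The trace and cycle class maps of \cite{LRZ} act naturally on primitive complexes, and primitive complexes are stable under qcqs pushforward. One can therefore invert the duality map using the class of the diagonal. That device comes from the diagrammatic proofs in \cite{Zav23,LRZ,LNRZ}. The stability under pushforward rests on the following observation. Locally in the $v$-topology, a Zariski-constructible $\ZZ_p$-complex is built from filtered colimits of finite free modules, so it satisfies the projection formula with no completion.

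A different implication from primitive comparison to duality, for mod $p$ cohomology with compact support, is proved in \cite{PY}. In the six-functor formalism of \cite{ALBM}, proper pushforward has a right adjoint by construction. That is a statement about solid sheaves on the Fargues--Fontaine curve, and we do not use it.

\subsubsection{Finiteness}
We use the ideas behind the description of local acyclicity by a duality datum \cite{LZ}. The obstruction to a relative coevaluation map for $\cF$ is a Zariski-constructible complex on $X\times_YX$. Generic smoothness shows that its support has nowhere dense image in $Y$. Away from this image we follow \cite[\S5]{LNRZ}: a solid K\"unneth formula and a theorem of Andreychev show that the cohomology with coefficients in the period sheaves $\BB_I$ is perfect. The K\"unneth formula has to be extended to Zariski-constructible coefficients for this.

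\subsubsection{Cohomological dimension}
We resolve $\cF$ on the left by extensions by zero from \'etale affinoids on which it has a lattice. This reduces the bound to Huber's bound for torsion sheaves.

\subsection*{Organization of the paper}
Section~\ref{sec:zc} recalls the results that we use and describes Zariski-constructible complexes $v$-locally. Section~\ref{sec:primitive} studies primitive complexes. Duality is proved in Section~\ref{sec:duality}, finiteness and the cohomological bound in Section~\ref{sec:finiteness}, and Theorem~\ref{thm:six} in Section~\ref{sec:constructible}.

\subsection*{Notation}
Rigid-analytic spaces are quasi-separated adic spaces locally of finite type over $\Spa(K,\cO_K)$, and we identify them with their diamonds. The letter $W$ always denotes a locally spatial diamond over $K$. Products without a subscript are over $K$ unless we say otherwise. We decompose smooth spaces into their equidimensional parts without comment.

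We put $\cD(W)=\cD(W_v;\uZ_p)$, with unit $\one$. It contains $\cD(W_v;\uQ_p)$ as a full subcategory. The functors $f_*$, $\otimes$, $\cHom$, reduction modulo $p$ and $p$-completion $(-)^\wedge$ are derived and taken on the $v$-site. Pullback is restriction to a slice, so it commutes with pushforward and $\cHom$, and we often omit it from the notation. We write $\tw n=(n)[2n]$ and use the same name for a map and its twists. A thick subcategory is a full stable subcategory closed under retracts. The letters $I$ and $J$ denote closed intervals in $(0,\infty)$ with rational endpoints.

\section{Zariski-constructible sheaves}\label{sec:zc}

In this section, we collect the known results that we need. We then prove a projection formula for Zariski-constructible $\ZZ_p$-complexes on the $v$-site.

\subsection{Recollections}

The first theorem is proved with finite coefficients in the cited places. For the passage to $\ZZ_p$ and to the $v$-site, see \cite[Th.~3.36]{BH} and \cite[\S\S4.3, 4.4, 7.1]{LNRZ}.

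\begin{theorem}\label{thm:known}
Let $X$ be a rigid-analytic space.
\begin{enumerate}
\item \textup{(\cite[\S3]{BH})} The categories $\cD_\zc(-;\ZZ_p)$ are stable under pullback, completed tensor product and proper pushforward. Modulo $p$, these are the usual \'etale operations.
\item \textup{(\cite[Th.~3.21]{BH})} There are an object $\omega_X^{\ZZ_p}$ and an anti-involution $\DD_X$ of $\cD_\zc(X;\ZZ_p)$, compatible with \'etale pullback, such that $\RHom(\cG,\DD_X\cF)=\RHom(\cG\otimes\cF,\omega_X^{\ZZ_p})$ for $\cF,\cG\in\cD_\zc(X;\ZZ_p)$. If $X$ is smooth of dimension $d$, then $\omega^{\ZZ_p}_X=\one\tw d$. By definition, $\omega_X=\omega_X^{\ZZ_p}\invp$.
\item \textup{(\cite[Ths.~1.1.1, 1.3.1]{LRZ})} Every proper $f\colon X\to Y$ has a trace $\Tr_f\colon f_*\omega^{\ZZ_p}_X\to\omega^{\ZZ_p}_Y$, compatible with composition and \'etale base change. It induces $f_*\DD_X\simeq\DD_Yf_*$ on $\cD_\zc(X;\ZZ_p)$.
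\item \textup{(\cite[Prop.~3.6]{BH})} If $X$ is quasi-compact, the bounded Zariski-constructible $\FF_p$-complexes form the thick subcategory generated by the $g_*\FF_p$ with $g$ finite.
\item \textup{(\cite[\S\S3.3, 6.1, 6.4]{LRZ}, \cite[\S4.4]{LNRZ})} A closed immersion $i\colon Z\to X$ of smooth spaces of codimension $c$ has a class $\cl_i\colon i_*\one\to\one\tw c$, compatible with composition and transversal pullback. It freely generates $\Hom(i_*\one,\one\tw c)$ over $\mathrm H^0(Z,\one)$. A smooth proper map $q$ of relative dimension $d$ between smooth spaces has a trace $\tr_q\colon q_*\one\to\one\tw{-d}$, compatible with base change, and $\tr_q\circ\,q_*\cl_s=\id$ for every section $s$.
\end{enumerate}
\end{theorem}

We use the period sheaves $\bA_I$ and $\BB_I=\bA_I\invp$ of \cite[\S3.1]{LNRZ}. A \emph{perfect complex on the Fargues--Fontaine curve} of $W$ is a perfect $\BB_{[1,p]}$-complex $\cE$ on $W_v$ with an isomorphism $\alpha$ between its two base changes to $\BB_{[1,1]}$. One base change is along restriction. The other is along the map $\widetilde\varphi$, which is restriction to $[p,p]$ followed by the Frobenius isomorphism. One puts $\Sol(\cE)=\fib(\mathrm{res}-\alpha\widetilde\varphi\colon\cE\to\cE\otimes_{\BB_{[1,p]}}\BB_{[1,1]})$.

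\begin{theorem}\label{thm:period}
Let $\cA\in\{\cO^+,\bA_I\}$.
\begin{enumerate}
\item \textup{(\cite[\S3.1, Th.~1.3.3]{LNRZ})} If $T$ is strictly totally disconnected, then $\RG(T,\cA)=\cA(T)$, and this ring is $p$-torsionfree and $p$-complete. A perfect $\BB_I$-complex on an affinoid perfectoid space $Z$ comes from a perfect complex over $\BB_I(Z)$.
\item \textup{(\cite[\S3.6]{LNRZ})} If $g$ is rigid-proper, then $(g_*\one\otimes\cA)^\wedge\to g_*\cA$ is an almost isomorphism.
\item \textup{(\cite[Cor.~3.11, Rmk.~3.12]{ALB}, \cite[\S\S6.3, 6.4]{LNRZ})} The lax monoidal functor $\Sol$ is an equivalence from perfect complexes on the Fargues--Fontaine curve of $W$ to $\cD_{\BC}(W)$, and $\cHom(\Sol\cE,\Sol\cE')\simeq\Sol(\cE^\vee\otimes\cE')$. In particular, $\cV\mapsto\cV^\vee=\cHom(\cV,\uQ_p)$ is an anti-involution of $\cD_{\BC}(W)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:generation}
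Let $X$ be quasi-compact and $\cF\in\cD_\zc(X;\ZZ_p)$. Then $\one$ and $\cF/p$ lie in the thick subcategory generated by the $\pi_*\one$, where $\pi\colon X'\to X$ is proper and $X'$ is smooth.
\end{lemma}

\begin{proof}
We may assume that $X$ is reduced. By \cite[\S7.1]{LNRZ}, there are a resolution $X'\to X$ and a Zariski-closed $Z\subset X$ with preimage $Z'$ such that $\dim Z,\dim Z'<\dim X$ and $X$ is the pushout of $Z\leftarrow Z'\to X'$ in $v$-sheaves. So $\one$ is the fiber of a map between the pushforwards of $\one$ from $X'\sqcup Z$ and from $Z'$. The claim for $\one$ follows by induction on the dimension. The claim for $\cF/p$ then follows from Theorem~\ref{thm:known}(iv).
\end{proof}

\subsection{D\'evissage}

A $\uZ_p$-local system is a sheaf that is $v$-locally of the form $L\otimes_{\ZZ_p}\uZ_p$ with $L$ finitely generated. We call a complex on $X$ \emph{elementary} if it has the form $E=i_*(j_!\cL)^\wedge$, where $i\colon Z\to X$ is an irreducible Zariski-closed subspace, $j\colon U\to Z$ is a nonempty Zariski-open subspace, and $\cL$ is a $\uZ_p$-local system on $U$. Then $E/p$ is an \'etale complex in degrees $[-1,0]$. Since $U$ is connected, either $\cL\invp$ is nowhere zero, or $\cL$ and $E$ are killed by a power of $p$.

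\begin{lemma}\label{lem:devissage}
Let $X$ be quasi-compact and $\cF\in\cD_\zc(X;\ZZ_p)$. Then $\cF$ is a finite successive extension of shifted elementary complexes $i_*(j_!\cL)^\wedge[-n]$ with $\cL=\cH^n(\cF|_U)$.
\end{lemma}

\begin{proof}
By noetherian induction, $X$ has a finite filtration by Zariski-closed subspaces whose strata are subspaces $U$ as above on which $\cF/p$ is lisse. Then $\cF|_U$ is perfect, and its cohomology sheaves are local systems \cite[\S\S C.7, 3.5]{LNRZ}. For a Zariski-closed immersion $k$ with open complement $j$, the map $(j_!j^*\cF)^\wedge\to\fib(\cF\to k_*k^*\cF)$ is an isomorphism, because both sides are complete and it is one modulo $p$. Apply this to each step of the filtration.
\end{proof}

\begin{corollary}\label{cor:support}
For $\cF\in\cD_\zc(X;\QQ_p)$, the largest open subspace of $X$ on which $\cF$ vanishes is Zariski-open.
\end{corollary}

\begin{proof}
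The formation of this subspace commutes with \'etale pullback. Being Zariski-closed is \'etale local, by descent of reduced coherent ideals. So we may assume that $X$ is affinoid and that $\cF$ has a lattice. In the notation of Lemma~\ref{lem:devissage}, the complement is then the union of those $Z=\overline U$ for which $\cF|_U\neq0$.
\end{proof}

\subsection{The projection formula}

We start with a lemma on modules over rings of continuous functions.

\begin{lemma}\label{lem:ideal}
Let $P$ be a profinite set, $A=C(P,\ZZ_p)$, and let $\fa\subset A$ be the ideal of functions vanishing on a closed subset $Q$. Then $\fa$ is flat. If $N$ is a $p$-torsionfree $p$-complete $A$-module, then $\fa\otimes_AN$ maps isomorphically onto
\[
N_Q=\{n\in N:\text{for each $k$ there is an idempotent $e\in\fa$ with }(1-e)n\in p^kN\}.
\]
In particular, $\fa\otimes_AN$ is $p$-complete.
\end{lemma}

\begin{proof}
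Given $h_1,\dots,h_m\in\fa$, put $v=\min_iv_p(h_i)$, $h=p^{\lfloor v/2\rfloor}$ and $b_i=h_i/h$, with $h$ and $b_i$ set to zero where $v=\infty$. These functions are continuous and lie in $\fa$. A relation $\sum a_ih_i=0$ implies $\sum a_ib_i=0$, so $\fa$ is flat. We also see that every element of $\fa\otimes_AN$ is a pure tensor.

Now take $m=1$ and let $e_k\in\fa$ be the characteristic function of $\{v<2k\}$. Then $(1-e_k)b_1\in p^kA$, so $h_1N\subset N_Q$. Suppose that $h_1n=0$. Since $p^{2k}e_k\in h_1A$, we have $e_kn=0$. Hence $b_1n\in p^kN$ for all $k$, and $h_1\otimes n=h\otimes b_1n=0$. This proves injectivity.

For $n\in N_Q$, choose increasing idempotents $0=e_0,e_1,\ldots\in\fa$ with $(1-e_k)n\in p^{2k}N$. Then
\[
n=\Bigl(\sum_kp^k(e_{k+1}-e_k)\Bigr)\cdot\Bigl(\sum_kp^{-k}(e_{k+1}-e_k)n\Bigr)\in\fa N .
\]
Finally, $N_Q$ is closed and saturated in $N$, so it is $p$-complete.
\end{proof}

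\begin{definition}
A complex in $\cD(W)$ is \emph{locally ind-free} if it lies $v$-locally in the thick subcategory generated by the filtered colimits of finite free $\uZ_p$-modules.
\end{definition}

This class contains $\uQ_p$ and is stable under pullback and tensor product.

\begin{proposition}\label{prop:indfree}
Let $\cF\in\cD_\zc(X;\ZZ_p)$.
\begin{enumerate}
\item Let $X$ be quasi-compact and let $T\to X$ be a map from a strictly totally disconnected space. Then $\cF|_T$ lies in the thick subcategory generated by the $(i_*\one)|_T$, for Zariski-closed immersions $i\colon Z\to X$.
\item The complex $\cF$ is locally ind-free.
\item The complex $\cF\otimes\cA$ is derived $p$-complete if $\cA\in\{\cO^+,\bA_I\}$ or $\cA\in\cD_\zc(X;\ZZ_p)$. In particular, $\cD_\zc(X;\ZZ_p)$ and $\cD_\zc(X;\QQ_p)$ are stable under $\otimes$.
\end{enumerate}
\end{proposition}

\begin{proof}
All claims are local, so let $X$ and $T$ be as in (i). For a Zariski-closed $Z\subset X$, the subspace $Z_T\subset T$ is closed and generalizing. It is therefore the preimage of a closed subset $Q\subset P=\pi_0(T)$, and it is strictly totally disconnected.

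(i) By Lemma~\ref{lem:devissage}, we may assume that $\cF=i_*(j_!\cL)^\wedge$. The space $U$ is a countable union of quasi-compact opens, so $U_T$ is a countable disjoint union of clopen subspaces of $Z_T$. On each of them, the torsor of trivializations of $\cL$ is a sequential limit of finite \'etale covers, so it has a section. Thus $\cL|_{U_T}\cong L\otimes_{\ZZ_p}\one$. If $i'$ denotes the inclusion of $Z\smallsetminus U$ into $X$, then $\cF|_T\cong L\otimes_{\ZZ_p}\fib(i_*\one\to i'_*\one)|_T$.

(ii) By (i), it suffices to treat $\cI=\fib(\one\to i_*\one)|_T$. Let $A$ and $\fa$ be as in Lemma~\ref{lem:ideal}, and let $T'\to T$ be strictly totally disconnected. Then $\RG(T',\cI)$ is the ideal of functions in $N=C(\pi_0(T'),\ZZ_p)$ that vanish over $Q$. By compactness this ideal is $N_Q$, which is $\fa\otimes_AN$. So $\cI=\fa\otimes_A\one$, and Lazard's theorem writes it as a filtered colimit of finite free modules.

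(iii) By (i), it suffices to treat $\cI\otimes\cA$ with $\cA\in\{\cO^+,\bA_I,i'_*\one\}$, for a Zariski-closed immersion $i'$. The proof of (ii) gives $\RG(T',\cI\otimes\cA)=\fa\otimes_A\cA(T')$. This is $p$-complete by Lemma~\ref{lem:ideal}.
\end{proof}

\begin{lemma}[Projection formula]\label{lem:PF}
Let $h\colon W'\to W$ be qcqs, let $\cG\in\cD(W)$ be locally ind-free, and let $M\in\cD(W')$ be locally bounded below. Then $\cG\otimes h_*M\to h_*(h^*\cG\otimes M)$ is an isomorphism.
\end{lemma}

\begin{proof}
The claim is $v$-local on $W$ and clear for finite free $\cG$. The functor $h_*$ commutes with uniformly bounded below filtered colimits, since $h$ is qcqs.
\end{proof}

\section{Primitive complexes}\label{sec:primitive}

The goal of this section is to show that traces and cycle classes act on primitive complexes, and to deduce a purity theorem.

\subsection{Permanence properties}

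\begin{proposition}\label{prop:primitive}
\leavevmode
\begin{enumerate}
\item Primitive complexes form a thick subcategory. Being primitive is $v$-local and stable under pullback.
\item If $M$ is primitive and $\cG$ is locally ind-free, then $\cG\otimes M$ is primitive. In particular, Zariski-constructible complexes are primitive.
\item If $h\colon W_1\to W$ is qcqs and $M$ is primitive on $W_1$, then $h_*M$ is primitive.
\item Perfect $\BB_I$-complexes and relative Banach--Colmez spaces are primitive.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is clear, and $\one$ is primitive. Let $g$ be rigid-proper; after a base change, we may assume that its target is $W$. Lemma~\ref{lem:PF} gives $\cG\otimes M\otimes g_*\one\simeq\cG\otimes g_*g^*M\simeq g_*g^*(\cG\otimes M)$, which proves (ii).

The complex $g_*\one$ is locally ind-free by Theorem~\ref{thm:known}(i) and Proposition~\ref{prop:indfree}. Let $g_1$ be the base change of $g$ to $W_1$. The comparison map for $h_*M$ is the composite
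\begin{equation}\label{eq:push}
h_*M\otimes g_*\one\xrightarrow{\ \sim\ }h_*(M\otimes g_{1*}\one)\xrightarrow{\ \sim\ }h_*g_{1*}g_1^*M=g_*g^*h_*M,
\end{equation}
where the first map is invertible by Lemma~\ref{lem:PF}. This proves (iii).

For (iv), it suffices to treat $\cO$ and $\BB_I$. By Proposition~\ref{prop:indfree}(iii), the completion in Theorem~\ref{thm:period}(ii) can be omitted. Now invert $p$.
\end{proof}

\begin{construction}\label{con:transfer}
A \emph{transfer} of degree $n$ on a rigid-proper map $g\colon W'\to W$ is a map $t\colon g_*\one\to\one\tw n$. Traces and cycle classes are examples. Transfers can be pulled back, and they can be composed by the rule $t\circ t'=t\circ g_*t'$. For primitive $N$ on $W$, we put
\[
t_N\colon g_*g^*N\simeq N\otimes g_*\one\xrightarrow{\ \id\otimes t\ }N\tw n .
\]
These maps obey three rules.
\begin{enumerate}[label={\upshape(T\arabic*)}]
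\item The map $t_N$ is natural in $N$ and commutes with base change.
\item If $t'$ is a transfer on $g'$ and $gg'$ is rigid-proper, then $(t\circ t')_N=t_N\circ g_*(t'_{g^*N})$.
\item If $h\colon W_1\to W$ is qcqs and $M$ is primitive on $W_1$, then $t_{h_*M}=h_*\bigl((h^*t)_M\bigr)$.
\end{enumerate}
The first two follow from the naturality and transitivity of the projection map. The third follows from \eqref{eq:push}.
\end{construction}

\subsection{Purity}

\begin{setup}\label{setup}
Let $S$ be a smooth rigid-analytic space, $X\to S$ a smooth separated morphism of relative dimension $d$, and $W\to S$ a map. Let $s$ be a section of $q\colon X_W=X\times_SW\to W$. Then $s$ is a base change of the diagonal $\Delta\colon X\to X\times_SX$. We write $\cl_s$ for the pullback of the transfer $\cl_\Delta$.
\end{setup}

\begin{definition}
A complex $H\in\cD(W_0)$ is \emph{pure} if, for every $W\to W_0$ and all data as in Setup~\ref{setup}, the map $H|_W\to q_*\cHom(s_*\one,q^*H\tw d)$ adjoint to $\cl_s\otimes\id$ is an isomorphism.
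\end{definition}

By adjunction and base change, pure complexes are stable under cones, pullbacks, pushforwards, and the functors $\cHom(A,-)$ for arbitrary $A$.

\begin{lemma}\label{lem:Pd}
Let $q\colon\PP^d\times W\to W$ be the projection. On primitive complexes, $q_*$ is left adjoint to $q^*\tw d$, with counit $\tr_{q,N}$.
\end{lemma}

\begin{proof}
Let $p_1,p_2$ be the two projections $\PP^d\times\PP^d\times W\to\PP^d\times W$. Define the unit by
\[
\eta_M=p_{2*}(\cl_{\Delta,p_1^*M})\colon M=p_{2*}\Delta_*M\longrightarrow p_{2*}p_1^*M\tw d=q^*q_*M\tw d .
\]
If $M=q^*N$, then $p_1^*M=p_2^*M$. So (T1) and (T2) give $q^*\tr_{q,N}\circ\,\eta_M=(\tr_{p_2}\circ\cl_\Delta)_M=\id$. For general $M$, we have $\tr_{q,q_*M}=q_*\tr_{p_1,M}$ by (T3), and $q_*\eta_M=q_*p_{1*}(\cl_{\Delta,p_1^*M})$ because $qp_1=qp_2$. So $\tr_{q,q_*M}\circ\,q_*\eta_M=q_*\bigl((\tr_{p_1}\circ\cl_\Delta)_M\bigr)=\id$.
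\end{proof}

\begin{proposition}[Purity]\label{prop:purity}
Primitive complexes are pure. In particular, in Setup~\ref{setup} and for primitive $M,N$ on $W$, the following map is bijective:
\[
\Hom(M,N)\longrightarrow\Hom(s_*M,q^*N\tw d),\qquad\psi\longmapsto\cl_{s,q^*N}\circ\,s_*\psi .
\]
\end{proposition}

\begin{proof}
The second claim follows from the first, since $s_*M\simeq s_*\one\otimes q^*M$. For the first, it suffices to show that $\RG(W,N)\to\RHom(s_*\one,q^*N\tw d)$ is an isomorphism for all data as in Setup~\ref{setup}. If $X=\PP^d_S$, then Lemma~\ref{lem:Pd} identifies the target with $\RHom(q_*s_*\one,N)$, and the map becomes $(\tr_q\circ\cl_s)_N=\id$.

In general, we may work locally on $W$. So we may assume that $s$ factors through an affinoid open of $X$ that is \'etale over $\PP^d_S$. Cycle classes commute with \'etale pullback. It therefore remains to show that the target does not change when $X_W$ is replaced by a separated \'etale neighborhood $u\colon X'\to X_W$ of $s$.

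The given lift of $s$ is clopen in $u^{-1}(s)$. Removing the rest of $u^{-1}(s)$ from $X'$ gives a neighborhood in which the section is the full preimage of the section, both over $X'$ and over $X_W$. So we may assume that $u^{-1}(s)=s$. Let $U$ be the complement of $s$. The complex $G=\cHom(s_*\one,q^*N)$ vanishes on $U$. Each fiber power of $X'$ over $X_W$ is the union of its open diagonal and the preimage of $U$, so its cohomology with coefficients in $G$ is $\RG(X',G)$. Descent along the cover $X'\sqcup U\to X_W$ now gives $\RG(X_W,G)=\RG(X',G)$.
\end{proof}

Purity gives a criterion for negligibility. Note first that negligibility is \'etale local, and that it suffices to consider affinoid $V$ in Definition~\ref{def:primitive}. Negligible complexes are stable under pushforward along maps of rigid-analytic spaces, by adjunction.

\begin{lemma}\label{lem:criterion}
Let $H$ be a pure complex on a rigid-analytic space $X$. Suppose that $\RHom(\cG,H|_{V\times W})=0$ for all affinoid $V$ \'etale over $X$, all $W$, and all locally ind-free $\cG$ on $V\times W$. Then $H$ is negligible.
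\end{lemma}

\begin{proof}
Let $N$ be primitive on $V\times W$, and choose a closed immersion $i\colon V\to B$ into a polydisk of dimension $n$. Then $N'=i_*N$ is primitive, $H'=i_*(H|_{V\times W})$ is pure, and $\RHom(N,H)=\RHom(N',H')$. On $B\times B\times W$ we have $\Delta_*\one\otimes p_1^*N'\simeq\Delta_*N'\simeq\Delta_*\one\otimes p_2^*N'$. Using the purity of $H'$, we get
\[
\RHom(N',H')\simeq\RHom(\Delta_*\one\otimes p_1^*N',p_1^*H'\tw n)\simeq\RHom\bigl(N',p_{2*}\cHom(\Delta_*\one,p_1^*H'\tw n)\bigr).
\]
Let $W'\to B\times W$ be a map and $s\colon W'\to B\times W'$ the induced section. The cohomology of $p_{2*}\cHom(\Delta_*\one,p_1^*H')$ on $W'$ is $\RHom(i^*s_*\one,H|_{V\times W'})$, which is zero by assumption. So this complex vanishes.
\end{proof}

\begin{corollary}\label{cor:negligible}
If $H$ is pure and negligible and $M$ is primitive, then $\cHom(M,H)$ is pure and negligible. In particular, $\RHom(A,H)=0$ for every finite tensor product $A$ of primitive complexes.
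\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:criterion}, using that $\cG\otimes M$ is primitive for locally ind-free $\cG$.
\end{proof}

\section{Relative duality}\label{sec:duality}

In this section, we prove Theorem~\ref{thm:intro-primitive}, first for maps between smooth spaces and then in general. We then compute the Verdier duals of Zariski-constructible complexes.

\subsection{Maps between smooth spaces}

Let $S$ be a smooth rigid-analytic space, and let $X$ and $Y$ be smooth and separated over $S$, of relative dimensions $d$ and $e$. Let $f\colon X\to Y$ be a proper $S$-morphism, which need not be smooth. A twist of $\Tr_f$ is a transfer $t$ on $f$ of degree $e-d$. We write $t^{(1)}$ and $t^{(2)}$ for its pullbacks to maps of the form $f\times\id$ and $\id\times f$. We also put $\Gamma=(\id,f)\colon X\to X\times_SY$ and $\Gamma'=(f,\id)\colon X\to Y\times_SX$.

\begin{lemma}\label{lem:graph}
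We have $t^{(2)}\circ\cl_{\Delta_X}=u\cdot\cl_\Gamma$ for a unit $u\in\mathrm H^0(X,\one)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known}(v), the identity holds for a unique locally constant function $u$. Let $x\in X$ be a classical point with images $y\in Y$ and $z\in S$. After a finite \'etale base change, we may assume that the three points have the same residue field. Pulling back to $\{x\}\times_SY=Y_z$ gives
\[
t|_{Y_z}\circ\cl_{x\to X_z}=u(x)\cl_{y\to Y_z}.
\]
The transfer $\cl_{X_z\to X}$ is the pullback of $\cl_{Y_z\to Y}$. Hence $\cl_{Y_z\to Y}\circ\,t|_{Y_z}$ and $t\circ\cl_{X_z\to X}$ are both equal to $t\otimes\cl_{Y_z\to Y}$. Composing the displayed identity with $\cl_{Y_z\to Y}$ therefore gives $t\circ\cl_{x\to X}=u(x)\cl_{y\to Y}$. Apply Theorem~\ref{thm:known}(iii) to the skyscraper sheaf at $x$. It shows that composition with $t$ is an isomorphism from $\ZZ_p\cdot\cl_{x\to X}$ to $\ZZ_p\cdot\cl_{y\to Y}$. So $u(x)$ is a unit.
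\end{proof}

\begin{proposition}\label{prop:smooth}
Let $W\to S$ be a map, let $M$ be primitive on $X_W$, and let $N$ be primitive on $W$. Then
\[
\Phi\colon\RHom_{X_W}(M,N\tw d)\longrightarrow\RHom_{Y_W}(f_*M,N\tw e),\qquad\psi\longmapsto t_N\circ f_*\psi,
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Since we may shift $N$, it suffices to prove that $\Phi$ is bijective on $\Hom$. Replacing $t$ by $t\circ f_*(u^{-1})$ changes $\Phi$ by an automorphism. So by Lemma~\ref{lem:graph} and symmetry, we may assume that
\begin{equation}\label{eq:graph}
t^{(2)}\circ\cl_{\Delta_X}=\cl_\Gamma,\qquad t^{(1)}\circ\cl_{\Delta_X}=\cl_{\Gamma'}.
\end{equation}
From now on, all spaces are base changed to $W$ and all products are over $W$.

\emph{Step 1. Construction of the inverse.} Put $\gamma=\cl_{\Delta_X,p_1^*M}\colon\Delta_{X*}M\to p_1^*M\tw d$. On $Y\times X$ we have $(f\times\id)_*p_1^*M=p_1^*f_*M$. For $\phi\colon f_*M\to N\tw e$, we can therefore form
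\[
\kappa(\phi)=p_1^*\phi\circ(f\times\id)_*\gamma\colon\Gamma'_*M\longrightarrow N\tw{d+e}.
\]
The map $\Gamma'$ is a section of $Y\times X\to X$. By Proposition~\ref{prop:purity}, there is a unique $\Psi(\phi)\colon M\to N\tw d$ with $\kappa(\phi)=\cl_{\Gamma',N}\circ\,\Gamma'_*\Psi(\phi)$.

\emph{Step 2. We have $\Psi\Phi=\id$.} By (T1), $p_1^*\psi\circ\gamma=\cl_{\Delta_X,N}\circ\,\Delta_{X*}\psi$. So (T2) and \eqref{eq:graph} give
\[
\kappa(\Phi(\psi))=t^{(1)}_N\circ(f\times\id)_*(\cl_{\Delta_X,N})\circ\Gamma'_*\psi=\cl_{\Gamma',N}\circ\,\Gamma'_*\psi .
\]

\emph{Step 3. We have $\Phi\Psi=\id$.} Let $\psi=\Psi(\phi)$. We compute the following map on $Y\times Y$ in two ways:
\[
\lambda=t^{(2)}_N\circ(\id\times f)_*\kappa(\phi)\colon\Delta_{Y*}f_*M\longrightarrow N\tw{2e}.
\]
Note that $\cl_\Gamma$ and $\cl_{\Gamma'}$ are the pullbacks of $\cl_{\Delta_Y}$ along $f\times\id$ and $\id\times f$. The definition of $\kappa(\phi)$ gives
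\begin{align*}
\lambda&=p_1^*\phi\circ t^{(2)}_{p_1^*f_*M}\circ(f\times f)_*\gamma&&\text{by (T1)}\\
&=p_1^*\phi\circ(f\times\id)_*\bigl(t^{(2)}_{p_1^*M}\circ(\id\times f)_*\gamma\bigr)&&\text{by (T3)}\\
&=p_1^*\phi\circ(f\times\id)_*(\cl_{\Gamma,p_1^*M})&&\text{by (T2) and \eqref{eq:graph}}\\
&=p_1^*\phi\circ\cl_{\Delta_Y,p_1^*f_*M}=\cl_{\Delta_Y,N}\circ\,\Delta_{Y*}\phi&&\text{by (T3) and (T1).}
\end{align*}
The definition of $\psi$ gives
\begin{align*}
\lambda&=t^{(2)}_N\circ\cl_{\Delta_Y,(\id\times f)_*N}\circ\,\Delta_{Y*}f_*\psi&&\text{by (T3)}\\
&=\cl_{\Delta_Y,N}\circ\,\Delta_{Y*}(t_N\circ f_*\psi)&&\text{by (T1), applied to the map $t^{(2)}_N$.}
\end{align*}
Proposition~\ref{prop:purity} for the section $\Delta_Y$ now shows that $\phi=\Phi(\psi)$.
\end{proof}

\subsection{Arbitrary proper morphisms}

\begin{theorem}\label{thm:duality}
Let $f\colon X\to Y$ be a proper morphism of rigid-analytic spaces.
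\begin{enumerate}
\item If $M$ is primitive on $X\times W$, then $\Tr_f$ induces an isomorphism
\[
\Phi_f(M)\colon\RHom_{X\times W}(M,\omega_X)\longrightarrow\RHom_{Y\times W}(f_*M,\omega_Y).
\]
\item If $M$ is primitive on $X$, then the cone of $\PD_f(M)$ is pure and negligible.
\item If, in addition, $M$ has a Verdier dual, then $f_*\DD_XM$ is a Verdier dual of $f_*M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By descent, we may assume that $Y$ is affinoid. Suppose first that $Y$ is smooth. For $\cG\in\cD_\zc(X;\ZZ_p)$, consider the composite
\[
\alpha_\cG\colon\RHom\bigl(M,(\DD_X\cG)\invp\bigr)\longrightarrow\RHom(M\otimes\cG,\omega_X)\xrightarrow{\ \Phi_f\ }\RHom\bigl(f_*(M\otimes\cG),\omega_Y\bigr).
\]
This is a natural transformation of exact functors in $\cG$. Let $\pi\colon X'\to X$ be proper with $X'$ smooth. Then $\DD_X\pi_*\one=\pi_*\omega^{\ZZ_p}_{X'}$ by Theorem~\ref{thm:known}(iii), and $M\otimes\pi_*\one=\pi_*\pi^*M$. Under these identifications, the first arrow for $\cG=\pi_*\one$ is $\Phi_\pi(\pi^*M)$. Since traces compose, $\alpha_{\pi_*\one}=\Phi_{f\pi}(\pi^*M)$. This is an isomorphism by Proposition~\ref{prop:smooth}, with $S$ a point and $N=\uQ_p$. By Lemma~\ref{lem:generation}, $\alpha_\one=\Phi_f(M)$ is an isomorphism.

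For a general affinoid $Y$, choose a closed immersion $i$ of $Y$ into a polydisk. We have $\Phi_{if}(M)=\Phi_i(f_*M)\circ\Phi_f(M)$, and $f_*M$ is primitive. So the claim follows from the case just treated.

(ii) The complexes $\omega_X$ and $\omega_Y$ are primitive and hence pure, so the cone is pure. Let $V\to Y$ be \'etale and let $\cG$ be locally ind-free on $V\times W$. By Lemma~\ref{lem:PF}, the functor $\RHom(\cG,-)$ turns $\PD_f(M)$ into $\Phi_{f_V}(f^*\cG\otimes M)$. This is an isomorphism by (i), and Lemma~\ref{lem:criterion} applies.

(iii) The complex $f_*\DD_XM$ is primitive. Both maps $f_*\DD_XM\to f_*\cHom(M,\omega_X)\to\cHom(f_*M,\omega_Y)$ have negligible cones.
\end{proof}

\subsection{Verdier duals of Zariski-constructible complexes}

The category $\cD_\zc(X;\ZZ_p)$ has the internal Hom $[\cG,\cG']=\DD_X(\cG\otimes\DD_X\cG')$. We put $\cG^*=[\cG,\one]$. If $X$ is smooth, this is a twist of $\DD_X\cG$. We state the next lemma over a base, since that form is needed in Section~\ref{sec:finiteness}.

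\begin{lemma}\label{lem:acyclic}
Let $S$ be smooth, let $X\to S$ be smooth and separated, and let $\cF\in\cD_\zc(X;\ZZ_p)$. Suppose that $\cF/p$ lies in the thick subcategory generated by the $\pi_*\one$, where $\pi\colon X'\to X$ is proper and $X'$ is smooth over $S$. Let $W\to S$ be a map of rigid-analytic spaces, $N\in\cD_\zc(W;\ZZ_p)$, and $M$ a primitive complex on $X_W$. Then evaluation induces an isomorphism
\[
\RHom_{X_W}(M,\cF^*\otimes N)\longrightarrow\RHom_{X_W}(M\otimes\cF,N).
\]
\end{lemma}

\begin{proof}
Both sides are exact in $\cF$, and they are derived $p$-complete by Proposition~\ref{prop:indfree}(iii). So we may replace $\cF$ by $\cF/p$, and then by $\pi_*\one$. Let $d$ and $d'$ be the relative dimensions of $X$ and $X'$. Then $\cF^*\otimes N=\pi_*N\tw{d'-d}$ and $M\otimes\cF=\pi_*\pi^*M$. The map is a twist of the one in Proposition~\ref{prop:smooth} for $\pi$ and $\pi^*M$.
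\end{proof}

The lemma does not apply to $N=\uQ_p$, and it is not clear a priori that $\RHom(M\otimes\cF,-)$ commutes with inverting $p$. We therefore use it only to construct coevaluation maps.

\begin{theorem}\label{thm:dual-zc}
Let $X$ be a rigid-analytic space.
\begin{enumerate}
\item For $\cF\in\cD_\zc(X;\ZZ_p)$, the complex $(\DD_X\cF)\invp$ is a Verdier dual of $\cF\invp$.
\item Every $\cF\in\cD_\zc(X;\QQ_p)$ has a Verdier dual in $\cD_\zc(X;\QQ_p)$, and $\cF\simeq\DD_X\DD_X\cF$.
\item For $\cF\in\cD_\zc(X;\QQ_p)$ and $\cV\in\cD_{\BC}(X)$, the complex $\DD_X\cF\otimes\cV^\vee$ is a Verdier dual of $\cF\otimes\cV$. Moreover, $\DD_X\cV=\cHom(\cV,\omega_X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $\cF'=\DD_X\cF$ and let $\epsilon$ be the pairing between $\cF'$ and $\cF$. We must show, for affinoid $X$ and primitive $M$ on $X\times W$, that the following map is bijective:
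\begin{equation}\label{eq:theta}
\theta\colon\Hom(M,\cF'\invp)\longrightarrow\Hom(M\otimes\cF,\omega_X),\qquad\psi\longmapsto\epsilon\circ(\psi\otimes\id).
\end{equation}

\emph{Step 1. The case of smooth $X$ of dimension $d$.} By Lemma~\ref{lem:generation}, Lemma~\ref{lem:acyclic} applies to $\cF$ and to $\cF'$, with $S$ a point. Applying it to the primitive complex $\Delta_*\one$ on $X\times X$, we obtain maps $c_1,c_2\colon\Delta_*\one\to p_1^*\cF\otimes p_2^*\cF'$ with
\begin{align}
p_2^*\epsilon\circ(c_1\otimes p_2^*\cF)&=\cl_{\Delta,p_1^*\cF}\colon\Delta_*\cF\to p_1^*\cF\tw d,\label{eq:c1}\\
p_1^*\epsilon\circ(p_1^*\cF'\otimes c_2)&=\cl_{\Delta,p_2^*\cF'}\colon\Delta_*\cF'\to p_2^*\cF'\tw d.\label{eq:c2}
\end{align}
Here and below, we identify $\Delta_*N$ with $\Delta_*\one\otimes p_1^*N$ and with $\Delta_*\one\otimes p_2^*N$ for primitive $N$. Let $\phi\colon M\otimes\cF\to\uQ_p\tw d$ be given. For $a=1,2$, Proposition~\ref{prop:purity} gives a unique $\psi_a\colon M\to\cF'\invp$ with
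\begin{equation}\label{eq:psi}
p_1^*\phi\circ(p_1^*M\otimes c_a)=\cl_\Delta\otimes\,p_2^*\psi_a\colon\Delta_*M\longrightarrow p_2^*\cF'\invp\tw d .
\end{equation}

Suppose that $\phi=\theta(\psi)$. By \eqref{eq:c2}, the left side of \eqref{eq:psi} for $a=2$ is $\cl_\Delta\otimes\,p_2^*\psi$. So $\psi_2=\psi$, and $\theta$ is injective.

For arbitrary $\phi$, take $a=1$, tensor \eqref{eq:psi} with $p_2^*\cF$, and compose with $p_2^*\epsilon$. By \eqref{eq:c1}, the left side becomes $\cl_\Delta\otimes\,p_1^*\phi=\cl_{\Delta,\uQ_p}\circ\,\Delta_*\phi$. The right side becomes $\cl_\Delta\otimes\,p_2^*\theta(\psi_1)=\cl_{\Delta,\uQ_p}\circ\,\Delta_*\theta(\psi_1)$. Proposition~\ref{prop:purity} gives $\phi=\theta(\psi_1)$, so $\theta$ is surjective.

\emph{Step 2. The general case.} Let $i\colon X\to B$ be a closed immersion into a polydisk. Then $i_*\cF'=\DD_Bi_*\cF$, and $i_*M\otimes i_*\cF=i_*(M\otimes\cF)$ by Lemma~\ref{lem:PF}. Since $i_*$ is fully faithful, $\Phi_i(M\otimes\cF)\circ\theta$ is the map \eqref{eq:theta} for $i_*M$ and $i_*\cF$. So $\theta$ is bijective by Step~1 and Theorem~\ref{thm:duality}(i).

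(ii) The space of Verdier duals of a complex is empty or contractible, and the defining conditions are \'etale local. So the local duals from (i) glue. Biduality can be checked \'etale locally.

(iii) We claim that $\cV^\vee\otimes\cG\to\cHom(\cV,\cG)$ is an isomorphism for all $\cG\in\cD_\zc(X;\QQ_p)$. By Proposition~\ref{prop:indfree}(i), it suffices to treat $\cG=i_*\uQ_p$ for a Zariski-closed immersion $i$. Then the map is $\cV^\vee\otimes i_*\one\to i_*i^*\cV^\vee$, which is invertible because $\cV^\vee$ is primitive. Taking $\cG=\omega_X$ shows that $\cHom(\cV,\omega_X)$ is primitive, which is the last assertion.

Now let $H$ be the cone of $\DD_X\cF\to\cHom(\cF,\omega_X)$. It is pure and negligible. By the claim, the cone of $\DD_X\cF\otimes\cV^\vee\to\cHom(\cF\otimes\cV,\omega_X)$ is $\cHom(\cV,H)$. This is negligible by Corollary~\ref{cor:negligible}.
\end{proof}

Theorem~\ref{thm:main}(iii) follows from Theorems~\ref{thm:duality} and \ref{thm:dual-zc}.

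\begin{remark}\label{rmk:hom}
For $\cG,\cG'\in\cD_\zc(X;\QQ_p)$, we again put $[\cG,\cG']=\DD_X(\cG\otimes\DD_X\cG')$ and $\cG^*=[\cG,\uQ_p]$. By Theorem~\ref{thm:dual-zc}, $\RHom(M,[\cG,\cG'])=\RHom(M\otimes\cG,\cG')$ for all primitive $M$, and $[\cG_0\invp,\cG_0'\invp]=[\cG_0,\cG_0']\invp$ for lattices. So for quasi-compact $X$, the isogeny category $\cD_\zc(X;\ZZ_p)\otimes\QQ_p$ of \cite{BH} is a full subcategory of $\cD_\zc(X;\QQ_p)$.
\end{remark}

\section{Finiteness}\label{sec:finiteness}

In this section, we prove parts (i) and (ii) of Theorem~\ref{thm:main}. Both proofs pass to an \'etale cover on which there is a lattice, by means of the following finite resolution.

\subsection{Digression: \'etale descent with rational coefficients}

\begin{lemma}\label{lem:koszul}
Let $u\colon U\to X$ be an \'etale cover, with $U$ and $X$ quasi-compact and separated. Let $u_k\colon U_k\to X$ be its $k$-fold fiber power. Then the constant sheaf $\QQ$ on $X$ has a finite resolution $0\to\Lambda_m\to\dots\to\Lambda_1\to\QQ\to0$ in which $\Lambda_k$ is a direct summand of $u_{k!}\QQ$.
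\end{lemma}

\begin{proof}
The stalks of the \'etale sheaf $u_!\QQ$ have bounded dimension, and the map $u_!\QQ\to\QQ$ is surjective. Take its Koszul complex. The term $\Lambda_k=\bigwedge^ku_!\QQ$ is a direct summand of $(u_!\QQ)^{\otimes k}=u_{k!}\QQ$.
\end{proof}

\subsection{K\"unneth formula}

In this subsection, we extend the solid K\"unneth formula \cite[Th.~1.3.6]{LNRZ} to Zariski-constructible coefficients. Let $Y$ be affinoid and let $T\to Y$ be a map from a strictly totally disconnected space. We put $A_I=\bA_I(T)$, $B_I=\BB_I(T)$ and $R=\cO^{\flat,+}(T)$. Almost mathematics is taken with respect to the flat ideal $\fm=\bigcup_n[p^\flat]^{1/p^n}A_I$, which contains $p$. We write $\uRG$ for condensed cohomology \cite[\S3.2]{LNRZ}. We need the following facts.

\begin{enumerate}[label={\upshape(K\arabic*)}]
\item (\cite[\S\S2.2, C.4]{LNRZ}) There are pseudo-uniformizers $\alpha,\beta\in R$ such that, for all affinoid perfectoid $Z$ over $T$, we have a functorial isomorphism
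\[
\bA_I(Z)/p\simeq\bigoplus_{\mathbf N}\cO^{\flat,+}(Z)/\alpha\ \oplus\ \bigoplus_{\mathbf N}\cO^{\flat,+}(Z)/\beta .
\]
In particular, $\bA_I(Z)/p=\cO^{\flat,+}(Z)\otimes_RA_I/p$. The map $\bA_I(Z)/p\to\RG(Z,\bA_I/p)$ is an almost isomorphism.
\item (\cite[\S2.3]{LNRZ}) For affinoid perfectoid $Z_1,Z_2$ over $T$, the map $\cO^{\flat,+}(Z_1)\otimes_R\cO^{\flat,+}(Z_2)\to\cO^{\flat,+}(Z_1\times_TZ_2)$ is an almost isomorphism modulo every pseudo-uniformizer.
\item (\cite[\S5.2]{LNRZ}) If $\widetilde Z\to Z$ is a $\ZZ_p$-torsor with generator $\sigma$ and $\uRG(\widetilde Z,M)$ is solid, then $\uRG(Z,M)$ is the fiber of $\sigma-1$ on $\uRG(\widetilde Z,M)$.
\item (\cite[Prop.~A.3]{Bos}) The solid tensor product over $A_I$ of two bounded above derived $p$-complete complexes is derived $p$-complete.
\item (\cite[Th.~10.11]{BS22}) An integral algebra over a perfectoid ring has a universal map to a perfectoid ring. Hence the pullback of a finite morphism of affinoid rigid-analytic spaces to an affinoid perfectoid space is, as a diamond, affinoid perfectoid.
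\end{enumerate}

\begin{proposition}\label{prop:kunneth}
Let $J\subset I$. For $a=1,2$, let $(Z_a,\cF_a)$ be one of the following:
\begin{itemize}
\item the base change to $T$ of a quasi-compact separated $X_a\to Y$ and an object of $\cD_\zc(X_a;\QQ_p)$;
\item an affinoid perfectoid space over $T$ and the sheaf $\uQ_p$.
\end{itemize}
Let $\cE_1$ be a perfect $\BB_I$-complex on $Z_1$, let $\cE_2$ be a perfect $\BB_J$-complex on $Z_2$, and put $\cM_a=\cF_a\otimes\cE_a$. Then the cup product is an isomorphism of solid complexes
\[
\uRG(Z_1,\cM_1)\otimes^{\square}_{B_I}\uRG(Z_2,\cM_2)\xrightarrow{\ \sim\ }\uRG(Z_1\times_TZ_2,\cM_1\boxtimes_{\BB_I}\cM_2).
\]
\end{proposition}

\begin{proof}
On a strictly totally disconnected space, the condensed cohomology of $\bA_I$ is solid, and that of $\bA_I/p$ is discrete \cite[\S3.2]{LNRZ}. Both properties pass to filtered colimits, cones, retracts and uniformly bounded below totalizations. By Proposition~\ref{prop:indfree}(ii) and descent, all condensed cohomology complexes below are solid, and their reductions modulo $p$ are discrete.

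\emph{Step 1. Reduction to affinoid perfectoid spaces.} Suppose that $Z_a=X_{a,T}$. Choose an affinoid \'etale cover of $X_a$ on which $\cF_a$ has a lattice; its fiber powers are affinoid. The cup product is also defined with $\cHom(\Lambda,-)$ applied to the coefficients on $Z_a$ and on $Z_1\times_TZ_2$, naturally in the \'etale $\QQ$-sheaf $\Lambda$. So by Lemma~\ref{lem:koszul}, we may assume that $X_a$ is affinoid and that $\cF_a=\cG_a\invp$ for a lattice $\cG_a$.

Embed $X_a$ as a Zariski-closed subspace of a polydisk over $Y$, and embed the polydisk as a rational subspace of a torus. The perfectoid torus over $T$ pulls back to a $\ZZ_p^n$-torsor over $Z_a$. This torsor is Zariski-closed in an affinoid perfectoid space, so it is affinoid perfectoid. By (K3), we may replace $Z_a$ by it.

In both cases of the statement, $Z_a$ is now affinoid perfectoid and $\cG_a$ is pulled back from an affinoid rigid-analytic space. By Theorem~\ref{thm:period}(i), we may further assume that $\cE_1=\BB_I$ and $\cE_2=\BB_J$. Put
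\[
C_1=\uRG(Z_1,\cG_1\otimes\bA_I),\quad C_2=\uRG(Z_2,\cG_2\otimes\bA_J),\quad C_{12}=\uRG\bigl(Z_1\times_TZ_2,(\cG_1\boxtimes\cG_2)\otimes\bA_J\bigr).
\]
These complexes are derived $p$-complete by Proposition~\ref{prop:indfree}(iii). We must show that $C_1\otimes^\square_{A_I}C_2\to C_{12}$ becomes invertible after inverting $p$.

\emph{Step 2. The complexes $C_a/p$ are almost bounded above, and $C_1/p\otimes_{A_I/p}C_2/p\to C_{12}/p$ is an almost isomorphism.} These statements depend only on the $\FF_p$-complexes $\cG_a/p$. By Theorem~\ref{thm:known}(iv), we may replace $\cG_a/p$ by $g_{a*}\FF_p$ with $g_a$ finite. By Theorem~\ref{thm:period}(ii) and (K5), we may then replace $Z_a$ by its pullback along $g_a$ and assume that $\cG_a/p=\FF_p$. Now (K1) gives the first statement. It also almost identifies the map in question with the map in (K2), tensored over $R$ with $A_J/p$. This is an almost isomorphism, again by (K1) and (K2).

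\emph{Step 3. End of the proof.} For a derived $p$-complete solid $A_I$-complex $D$, put $D_!=(\fm\otimes_{A_I}D)^\wedge$. Here $\fm\otimes_{A_I}D$ denotes the sequential colimit of copies of $D$ given by the definition of $\fm$. The cone of $D_!\to D$ is killed by $p$, so $D_!\invp=D\invp$.

By Step~2 and derived Nakayama, $C_{1!}$ and $C_{2!}$ are bounded above. By (K4), the cone $Q$ of $C_{1!}\otimes^\square_{A_I}C_{2!}\to C_{12}$ is derived $p$-complete. The solid tensor product of discrete complexes is the ordinary one, so Step~2 gives $\fm\otimes_{A_I}Q/p=0$. Hence $Q_!=0$ and $Q\invp=0$.
\end{proof}

\subsection{Generic perfectness}

We first show that a relative coevaluation map forces the cohomology to be perfect. The argument adapts \cite[\S5.3]{LNRZ}, and it needs only one of the two triangle identities.

\begin{proposition}\label{prop:perfect}
Let $f\colon X\to Y$ be smooth and proper of relative dimension $d$, with $Y$ smooth. Let $\cF,\cF'\in\cD_\zc(X;\QQ_p)$. Suppose that we are given $\epsilon\colon\cF'\otimes\cF\to\uQ_p\tw d$ on $X$ and $c\colon\Delta_*\one\to p_1^*\cF\otimes p_2^*\cF'$ on $X\times_YX$ such that
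\begin{equation}\label{eq:triangle}
p_2^*\epsilon\circ(c\otimes p_2^*\cF)=\cl_{\Delta,p_1^*\cF}.
\end{equation}
Then $f_*(\cF\otimes\cE)$ is a perfect $\BB_I$-complex for every perfect $\BB_I$-complex $\cE$ on $X$. Its formation commutes with $-\otimes_{\BB_I}\BB_J$ for $J\subset I$.
\end{proposition}

\begin{proof}
Put $\cM=\cF\otimes\cE$ and $\cM'=\cF'\otimes\cE^\vee$, where $\cE^\vee$ is the $\BB_I$-linear dual. These complexes are primitive. Tensoring $\epsilon$ with the evaluation of $\cE$ gives $\widetilde\epsilon\colon\cM'\otimes_{\BB_I}\cM\to\BB_I\tw d$. The coevaluation of $\cE$ gives
\[
\widetilde c\colon\Delta_*\BB_I\longrightarrow\Delta_*(\cE\otimes_{\BB_I}\cE^\vee)\simeq\Delta_*\one\otimes(\cE\boxtimes_{\BB_I}\cE^\vee)\xrightarrow{\ c\otimes\id\ }\cM\boxtimes_{\BB_I}\cM'.
\]
By \eqref{eq:triangle} and the triangle identity for $\cE$, we have $p_2^*\widetilde\epsilon\circ(\widetilde c\otimes p_2^*\cM)=\cl_{\Delta,p_1^*\cM}$.

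We may assume that $Y$ is affinoid. Let $T\to Y$ be strictly totally disconnected, and put $P=\uRG(X_T,\cM)$, $P'=\uRG(X_T,\cM')$ and $X_T^2=X_T\times_TX_T$. By Proposition~\ref{prop:kunneth}, the class $\widetilde c(1)$ is a map $\xi\colon B_I\to P\otimes^\square_{B_I}P'$. The cup product, $\widetilde\epsilon$ and $\tr_{f,\BB_I}$ give a map $\mathrm{ev}\colon P'\otimes^\square_{B_I}P\to B_I$. By (T3), the external product intertwines $\id_P\otimes\tr_{f,\BB_I}$ with $\tr_{p_1,\cM}$. So $(\id\otimes\,\mathrm{ev})\circ(\xi\otimes\id)$ is the composite
\[
P\xrightarrow{p_2^*}\uRG(X_T^2,p_2^*\cM)\xrightarrow{\Delta^*}\uRG(X_T^2,\Delta_*\cM)\xrightarrow{\cl_{\Delta,p_1^*\cM}}\uRG(X_T^2,p_1^*\cM\tw d)\xrightarrow{\tr_{p_1,\cM}}P .
\]
The first two arrows compose to the identity, and so do the last two, by (T2). Hence $\id_P$ lifts to $P\otimes^\square_{B_I}\underline{\RHom}(P,B_I)$, which means that $P$ is dualizable. Dualizable solid $B_I$-complexes are perfect by \cite[Th.~5.50, Cor.~5.51.1]{And}.

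Now apply Proposition~\ref{prop:kunneth} with $Z_2=T'$ strictly totally disconnected over $T$ and $\cE_2=\BB_J$. It gives
\[
\RG(X_T,\cM)\otimes_{B_I}\BB_J(T')\simeq\RG(X_{T'},\cM\otimes_{\BB_I}\BB_J).
\]
For $J=I$, this says that $(f_*\cM)|_T$ is the sheaf associated with the perfect complex $\RG(X_T,\cM)$. For general $J$, it gives the last assertion.
\end{proof}

Next, we show that a coevaluation map exists over a dense Zariski-open subspace of the base. Since lattices exist only locally on $X$, the main point is that the good locus is Zariski-open.

\begin{proposition}\label{prop:generic}
Let $f\colon X\to Y$ be proper, with $X$ smooth and $Y$ quasi-compact and reduced. Let $\cF\in\cD_\zc(X;\QQ_p)$. Then there is a dense Zariski-open $Y^\circ\subset Y$ over which the hypotheses of Proposition~\ref{prop:perfect} hold, with $\cF'=\cF^*\tw d$ and $\epsilon$ the evaluation.
\end{proposition}

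\begin{proof}
We use generic smoothness \cite[Th.~1.1]{BH}: a quasi-compact map from a smooth space to $Y$ is smooth over a dense open subspace of $Y$, which can be taken to be Zariski-open if the map is proper. Let $Y^{\mathrm{sm}}\subset Y$ be a smooth dense Zariski-open subspace over which $f$ is smooth. On the whole of $X\times_YX$, consider
\[
\Theta=\cone\bigl(p_1^*\cF\otimes p_2^*\cF^*\longrightarrow[p_2^*\cF,p_1^*\cF]\bigr).
\]
Choose an affinoid \'etale cover $U\to X$ and a lattice $\cF_0$ on $U$. By Remark~\ref{rmk:hom}, the restriction of $\Theta$ to $U\times_YU$ is $\Theta_0\invp$, where $\Theta_0$ is defined in the same way from $\cF_0$. So $\Theta$ is Zariski-constructible, and its support is Zariski-closed by Corollary~\ref{cor:support}. The image $\Sigma\subset Y$ of the support is Zariski-closed by Kiehl's proper mapping theorem.

By Lemma~\ref{lem:generation}, $\cF_0/p$ lies in the thick subcategory generated by finitely many $\pi_*\one$, with $\pi\colon X'\to U$ proper and $X'$ smooth. Choose a dense open $S\subset Y^{\mathrm{sm}}$ over which all these $X'$ are smooth. Apply Lemma~\ref{lem:acyclic} to $U_S\to S$, with $W=U_S$, $N=\cF_0$ and $M=\Theta_0$. It gives $\RHom(\Theta_0,\Theta_0)=0$ over $S$. So $\Sigma$ does not meet $S$, and $Y^\circ=Y^{\mathrm{sm}}\smallsetminus\Sigma$ is dense and Zariski-open in $Y$.

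Over $Y^\circ$ we have $\Theta=0$. By Remark~\ref{rmk:hom}, evaluation then gives a bijection
\[
\Hom(\Delta_*\one,p_1^*\cF\otimes p_2^*\cF^*\tw d)\xrightarrow{\ \sim\ }\Hom(\Delta_*\one\otimes p_2^*\cF,p_1^*\cF\tw d).
\]
Let $c$ be the preimage of $\cl_{\Delta,p_1^*\cF}$.
\end{proof}

\begin{theorem}\label{thm:finiteness}
Let $f\colon X\to Y$ be proper with $Y$ quasi-compact, and let $\cF\in\cD_\zc(X;\QQ_p)$. There is a finite filtration of $Y$ by Zariski-closed subspaces such that the following hold on each stratum.
\begin{enumerate}
\item For all $I$ and all perfect $\BB_I$-complexes $\cE$ on $X$, the complex $f_*(\cF\otimes\cE)$ is perfect over $\BB_I$, and its formation commutes with $-\otimes_{\BB_I}\BB_J$ for $J\subset I$.
\item For all $\cV\in\cD_{\BC}(X)$, the complex $f_*(\cF\otimes\cV)$ is a relative Banach--Colmez space.
\end{enumerate}
\end{theorem}

\begin{proof}
Pushforward commutes with restriction to Zariski-closed subspaces. By induction on $\dim Y$, it therefore suffices to assume that $Y$ is reduced and to find a dense Zariski-open subspace on which the claims hold.

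For proper $\pi\colon X'\to X$, we have $\cF\otimes\cE\otimes\pi_*\one=\pi_*\pi^*(\cF\otimes\cE)$, because $\cF\otimes\cE$ is primitive. So Lemma~\ref{lem:generation} reduces (i) to finitely many cases in which $X$ is smooth. There it follows from Propositions~\ref{prop:generic} and \ref{prop:perfect}.

For (ii), write $\cV=\Sol(\cE)$. Apply (i) with $I=[1,p]$ and $J=[1,1]$ or $[p,p]$. It shows that $f_*(\cF\otimes\cE)$, with the isomorphism induced by $\alpha$, is a perfect complex on the Fargues--Fontaine curve of the stratum. By the formula for $\Sol$, its image under $\Sol$ is $f_*(\cF\otimes\cV)$. We conclude by Theorem~\ref{thm:period}(iii).
\end{proof}

\subsection{Cohomological dimension}

\begin{lemma}\label{lem:shriek}
Let $u\colon U\to W$ be quasi-compact, separated and \'etale. Then the left adjoint $u_!$ of $u^*$ preserves derived $p$-complete complexes.
\end{lemma}

\begin{proof}
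The argument is modeled on the one for schemes in \cite[\S6.1]{BS15}. We may assume that $W$ is strictly totally disconnected. Then $u$ is a local isomorphism, and $U$ is totally disconnected by \cite[Lem.~7.19]{Sch17}. So $U$ is a finite disjoint union of quasi-compact opens of $W$, and we may assume that $u$ is an open immersion.

The functor $u_!$ is exact. Countable products are exact as well, because the $v$-topos is replete. A complex $M$ is derived $p$-complete if and only if $1-p\cdot\mathrm{shift}$ is invertible on $\prod_{\mathbf N}M$. It thus suffices to show that $u_!$ commutes with countable products of sheaves.

We check this on w-local spaces $T\to W$, which form a basis. The closed points of $T$ that lie over $U$ form a clopen subset of $\pi_0(T)$. Let $T'\subset T$ be its preimage and $T''$ the complement. Then $T'$ maps to $U$, and no closed point of $T''$ does. In a $v$-cover of $T''$, the members that do not map into $U$ still form a cover, since their images are generalizing and contain all closed points. Hence $(u_!M)(T'')=0$ and $(u_!M)(T)=M(T')$ for every sheaf $M$. This commutes with products.
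\end{proof}

\begin{theorem}\label{thm:amplitude}
Let $f\colon X\to Y$ be proper of relative dimension at most $d$, and let $\cF\in\cD_\zc(X;\QQ_p)$ lie in degrees $[r,r']$. Then $f_*\cF$ lies in degrees $[r,r'+2d]$.
\end{theorem}

\begin{proof}
The lower bound is clear. For the upper bound, we may assume that $r'=0$ and that $Y$ is affinoid. We show that $\RG(X_T,\cF)\in\cD^{\le2d}$ for every strictly totally disconnected $T\to Y$.

Choose an affinoid \'etale cover of $X$ on which $\cF$ has a lattice. By Lemma~\ref{lem:koszul}, $\cF$ is a finite successive extension of direct summands of the complexes $u_{k!}u_k^*\cF[k-1]$ with $k\ge1$. By Lemma~\ref{lem:devissage}, $u_k^*\cF$ is a finite successive extension of complexes $E\invp[-n]$ with $E$ elementary. The terms with $n>0$ vanish, because their local systems are torsion. So it suffices to show that $\RG(X_T,u_{k!}E)\in\cD^{\le2d}$ for every elementary $E$ on $U_k$.

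This complex is derived $p$-complete by Lemma~\ref{lem:shriek}. Its reduction modulo $p$ is the \'etale cohomology of $X_T$ with coefficients in $u_{k!}(E/p)$, which is an \'etale complex in degrees $[-1,0]$. On \'etale $\FF_p$-sheaves, pushforward along the proper map $X_T\to T$ has cohomological dimension at most $2d$; see \cite[Prop.~5.5.8]{Hub} and \cite[\S4.1]{LNRZ}. The space $T$ has no higher \'etale cohomology. So the reduction lies in $\cD^{\le2d}$, and derived Nakayama finishes the proof.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Constructible Banach--Colmez complexes}\label{sec:constructible}

In this section, we prove Theorem~\ref{thm:six}. All rigid-analytic spaces are quasi-compact. We call the complexes $g_*(\cF\otimes\cV)$ in the definition of $\cD_c$ \emph{generators}. By Proposition~\ref{prop:primitive}, all objects of $\cD_c$ are primitive.

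\subsection{Finiteness and duality}

\begin{proof}[Proof of Theorem \ref{thm:six}\textup{(i)--(iii)}]
Pullbacks and proper pushforwards of generators are generators, which gives (i). Part (ii) holds for generators by Theorem~\ref{thm:finiteness}. It passes to cones and retracts by refining the stratifications.

By the universal property, the complexes that have a Verdier dual form a thick subcategory, on which $\DD_X$ is an exact functor. Theorems~\ref{thm:duality} and \ref{thm:dual-zc} give
\[
\DD_Xg_*(\cF\otimes\cV)=g_*(\DD_{X'}\cF\otimes\cV^\vee),
\]
where the pairing is given by cup product, evaluation and $\Tr_g$. The right side is again a generator. Applying the same formula to it shows that the biduality map is invertible on generators, and hence on $\cD_c(X)$. The isomorphism $f_*\DD_X\simeq\DD_Yf_*$ is Theorem~\ref{thm:duality}(iii). Conjugating the adjunction between $f^*$ and $f_*$ by the dualities gives the adjunction between $f_*$ and $f^!$.
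\end{proof}

\subsection{Tensor products}

\begin{proof}[Proof of Theorem \ref{thm:six}\textup{(iv)}]
Let $A$ be a finite tensor product of primitive complexes on $X$. Let $N\in\cD_c(X)$, let $g\colon X'\to X$ be proper, and let $M$ be primitive on $X'$. Corollary~\ref{cor:negligible}, biduality and Theorem~\ref{thm:duality}(ii) give
\begin{align}
\RHom(A,N)&\simeq\RHom(A\otimes\DD_XN,\omega_X),\label{eq:t1}\\
\RHom(A\otimes g_*M,\omega_X)&\simeq\RHom(g^*A\otimes M,\omega_{X'}).\label{eq:t2}
\end{align}

Let $M_a=g_{a*}(\cF_a\otimes\cV_a)$ be generators for $a=1,2$, with $\cV_a=\Sol(\cE_a)$. Let $h\colon Z\to X$ be the fiber product of $g_1$ and $g_2$. On $Z$, put $\cF=\cF_1\otimes\cF_2$ and $\cV=\Sol(\cE_1\otimes\cE_2)$. By Theorem~\ref{thm:period}(iii), the map $\cV_1\otimes\cV_2\to\cV$ becomes invertible after applying $\cHom(-,\uQ_p)$. The same then holds for $\cHom(-,i_*\uQ_p)$, for every Zariski-closed immersion $i$. By Proposition~\ref{prop:indfree}(i), it holds for $\cHom(-,\omega_Z)$. Using \eqref{eq:t1} and \eqref{eq:t2}, we obtain
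\begin{align*}
\RHom(h_*(\cF\otimes\cV),N)&\simeq\RHom(h^*\DD_XN\otimes\cF\otimes\cV,\omega_Z)\\
&\simeq\RHom(h^*\DD_XN\otimes\cF\otimes\cV_1\otimes\cV_2,\omega_Z)\simeq\RHom(M_1\otimes M_2,N).
\end{align*}
In the last step, \eqref{eq:t2} is applied to $g_1$ and to the base change of $g_2$ along $g_1$. Since traces compose, the composite isomorphism is induced by the cup product $M_1\otimes M_2\to h_*(\cF\otimes\cV)$. So this map is universal, and
\[
M_1\hot M_2=h_*(\cF\otimes\cV).
\]
The existence of a universal map to $\cD_c(X)$ passes to cones and retracts. Hence $\hot$ is defined on all of $\cD_c(X)$, and it is exact in each variable.

The universal property gives natural maps $f^*M\hot f^*M'\to f^*(M\hot M')$ and, for proper $f$, $M\hot f_*M'\to f_*(f^*M\hot M')$. By the formula above, they are invertible on generators, and hence in general. The K\"unneth formula follows from the projection formula and base change.

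Finally, let $M,M',N\in\cD_c(X)$. Then
\begin{align*}
\RHom\bigl(M',\DD_X(M\hot\DD_XN)\bigr)&\simeq\RHom(M\hot\DD_XN,\DD_XM')\\
&\simeq\RHom(M'\otimes M\otimes\DD_XN,\omega_X)\simeq\RHom(M'\hot M,N),
\end{align*}
where the last two steps use \eqref{eq:t1} and the universal property. This is the claimed adjunction.
\end{proof}

\end{document}
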